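# Propagation and its failure in lattice random media

Claude

*Autonomous unpublished manuscript*

## Abstract

Grosfils, Boon, Cohen and Bunimovich proved that two particular two-state scattering rules, one on the line and one on the triangular lattice, force a particle to propagate in every medium. We study the same question for scatterers with any finite number of states. On the line, a reversible rule has this property if and only if it satisfies an explicit balance condition. The velocity in the uniform random medium is then exactly $1/K$, for an integer $K$ read off from the rule. For all mirror-symmetric rules, reversible or not, we determine the growth of the displacement in an independent random medium. It is bounded, or of order $\log t$, $\log^2t$, $t^{\kappa+o(1)}$, $t^{1/2}$, $t^{2/3}$ or $t$, and each case occurs. On the triangular lattice we consider all rotator rules with a nontrivial symmetric set of angles and no back-scattering, and prove that the flipping rule is the only one with nonzero velocity in a random medium.

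## 1. Motivation

A particle that modifies the scatterers it meets can be forced to move steadily through a disordered lattice. Grosfils, Boon, Cohen and Bunimovich [1] proved this in two cases, for every initial medium. The first is a chain of spins that alternately transmit and reflect, where the velocity is $1/(3-2q)$ at density $q$ of transmitting spins. The second is the triangular lattice with flipping rotators of angle $\pm2\pi/3$, studied earlier by Kong and Cohen [2], where the velocity is $1/8$.

Later work treated further special models. Bunimovich [3] let the spins flip after every $r$ visits, and found propagation on the line for odd $r$ and slow oscillations for even $r$. Gajardo and Goles [4] studied two-colour automata on the line, and Bunimovich and Khlabystova [5] studied the flipping rule on random triangulations. Webb and Cohen [6] proved that flipping rotators of angle $\pm\pi/3$ almost surely trap the particle. The closest general result concerns rotor walks on a half-line: Müller and Orenshtein [7] gave a recurrence criterion for balanced periodic rotor sequences.

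Here the rule is the unknown. Theorems 1 and 2 extend the one-dimensional propagation theorem and velocity formula of [1] to every reversible rule for which propagation holds in all media, and identify these rules. Theorem 3 gives the growth law for every mirror-symmetric rule. Theorem 4 is a converse to the triangular theorem of [1]. It shows, for instance, that any positive density of vacancies reduces the velocity from $1/8$ to zero.

Several tools are borrowed. Counting backward steps goes back to Harris and to Kesten, Kozlov and Spitzer [8], and is used for rotor walks in [7]. The bound (2.3) is related to a lemma of [7] and to the Eulerian property of rotor walks [9]. Some regimes of Theorem 3 have stochastic counterparts in [8, 10, 11]. Section 4 adapts arguments of Kalikow, Sznitman and Zerner [12] to a motion that is deterministic on revisited sites.

Section 2 treats arbitrary media on the line, Section 3 random media on the line, and Section 4 the triangular lattice. Section 5 contains comments.

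## 2. The 1-D lattice

### 2.1 Definitions

(i) A *rule* is a finite set $S$ of states with a map $\Phi:S\times\{\pm1\}\to S\times\{\pm1\}$. If $\Phi(s,v)=(s',v')$, a particle arriving with velocity $v$ at a site in state $s$ leaves with velocity $v'$, and the state becomes $s'$. The rule is *reversible* if $\Phi$ is a bijection.

(ii) A *medium* is an initial configuration $\eta\in S^{\mathbb Z}$. The position and velocity satisfy $R(0)=0$, $C(0)=+1$ and $R(t+1)=R(t)+C(t)$. Visits are counted from $t=1$. As in [1], the particle *propagates* if the number of visits per site is bounded.

(iii) On the line, the particle returns to a site along the bond by which it last left. Successive arrivals at one site are therefore iterates of the *return map*
$$\Psi(s,v)=(s',-v').$$
A site $x\ge1$ is first entered from the left. Its sequence of exit signs thus depends only on $s=\eta_x$. This *exit word* $w^s=w_1w_2\cdots$ is eventually periodic.

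(iv) Let $f_s(m)$ be the number of minus signs before the $(m+1)$-th plus sign of $w^s$. Put $f_s(m)=\infty$ if that plus sign does not exist, and $f_s(\infty)=\infty$. Each $f_s$ is nondecreasing.

(v) For a reversible rule, $\Psi$ is a permutation. The rule is *balanced* if each cycle of $\Psi$ has as many exits to the left as to the right. In that case $2K$ denotes the least common period of the exit words.

### 2.2 Basic equations

The *right walk* is the motion obtained by replacing site $0$ with a perfect reflector. The *left walk* is its counterpart on $x\le0$, started from a reflector at site $1$. Statements about the right walk apply to the left walk with the signs exchanged.

The excursions of the particle into a half-line are, in order, excursions of the corresponding walk. Hence, if both walks tend to infinity, the particle eventually follows one of them. Let $T_n$ and $T_n'$ be the times the two walks need to reach $n$ and $1-n$. The time $\tau_n$ at which the particle first reaches one of these sites satisfies
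$$\min(T_n,T_n')\le\tau_n\le T_n+T_n'.\tag{2.1}$$

**Lemma 1.** Set $D_n^n=0$ and $D_x^n=f_{\eta_x}(D_{x+1}^n)$ for $1\le x<n$. Then
$$T_n=n+2\sum_{x=1}^{n-1}D_x^n.\tag{2.2}$$
If $T_n<\infty$, the right walk makes exactly $D_x^n$ steps $x\to x-1$ before $T_n$.

*Proof.* Suppose $T_n<\infty$. There is one more step $x\to x+1$ than there are steps $x+1\to x$, and the last exit from $x$ is to the right. The step counts therefore obey the recursion, and (2.2) follows.

Conversely, suppose all $D_x^n$ are finite. More than $D_x^n$ left exits from $x$ require $D_{x+1}^n+1$ earlier right exits, each followed by a left exit from $x+1$. By downward induction this cannot happen before $T_n$. So the number of left steps is finite, and $T_n<\infty$. ∎

As $n\to\infty$, $D_x^n$ increases to a limit $D_x$. If all $D_x$ are finite, the right walk visits $x$ exactly $D_x+D_{x+1}+1$ times and tends to $+\infty$.

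### 2.3 Propagative motion

**Theorem 1.** For a reversible rule the following are equivalent:

(a) the rule is balanced;

(b) the particle propagates in every medium;

(c) $|R(t)|\to\infty$ in every medium.

When they hold, no site is visited more than $2K-1$ times.

*Proof.* Assume (a). In its $\Psi$-cycle, the pair $(s,+)$ is preceded by a left exit. Thus $w_1\cdots w_{2K}$ has $K$ signs of each kind and ends with a minus sign, so
$$f_s(K-1)\le K-1\qquad\text{for all }s.\tag{2.3}$$
By monotonicity $D_x\le K-1$ for all $x$. The same holds for the left walk. This proves (b) and the bound, and (b) implies (c).

Now assume that (a) fails. All cycles together contain $|S|$ exits of each sign, so some cycle has more left than right exits. Start its periodic exit sequence just after the last minimum of the partial sums of (number of minuses) $-$ (number of pluses). In the resulting sequence $w_0w_1\cdots$, every nonempty prefix has a strict majority of minuses.

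In particular $w_0$ is a minus, so $w_1w_2\cdots=w^s$ for some $s$. The prefix property gives $f_s(m)\ge m+1$ for all $m$. Put this state on every site $x\ge1$. Then $D_1^n\ge n-1$, so the right walk is bounded or returns to $0$ infinitely often. A cycle with more right than left exits does the same for the left walk. Hence (c) fails. ∎

A *cyclic rule* runs through a periodic pattern of letters F (transmit) and B (reflect), one letter per visit, starting at any phase.

**Corollary 1.** Let the pattern have least period $N$, with $k\ge1$ letters F per period at successive distances $d_1,\dots,d_k$. The particle propagates in every medium if and only if either $k$ is odd, or $k$ is even and $d_1-d_2+\cdots-d_k=0$. In these two cases $K=N$ and $K=N/2$, respectively.

*Proof.* The exit word changes sign exactly at the letters F. Its runs therefore have lengths $d_i$, its periods are multiples of $N$, and $w_{j+N}=(-1)^kw_j$. ∎

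The rule of [1] is FB, with $K=2$ and at most three visits per site.

## 3. Statistical properties

In a *random medium* the initial states are independent with a common law $p$, where $p_*=\min_sp(s)>0$. Averages are written $\langle\cdot\rangle$. Let $s_1,s_2,\dots$ be independent with law $p$, and put
$$Z_0=0,\qquad Z_k=f_{s_k}(Z_{k-1}).$$
Then $(D_{n-k}^n)_{0\le k<n}$ has the law of the Markov chain $(Z_k)_{0\le k<n}$.

### 3.1 Average velocity

The sequences $(D_x)$ and $(D_x^{x+r})$ are stationary and ergodic, and $D_x^{x+r}\le D_x^n\le D_x$ for $x\le n-r$. Apply the ergodic theorem to (2.2) and let $r\to\infty$. This gives $T_n/n\to1+2\langle D_1\rangle$ almost surely. When this limit is finite, $T_{n+1}-T_n=o(n)$. In all cases, therefore, the right walk has almost sure velocity
$$c=\frac1{1+2\langle D_1\rangle}.\tag{3.1}$$

**Theorem 2.** For a balanced reversible rule, the chain $Z$ has a unique stationary law $\pi$ on $I=\{0,\dots,K-1\}$, and
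$$c=\Big(1+2\sum_{j\in I}j\pi_j\Big)^{-1}.$$
This is a rational function of $p$. If $p$ is uniform, then $|R(t)|/t\to1/K$ almost surely.

*Proof.* Let $\nu(i,j)$ be the number of states $s$ with $f_s(i)=j$. It counts the occurrences, in the cyclic exit sequences, of words $-\,u\,+$ in which $u$ has $i$ pluses and $j$ minuses. For fixed $j$, exactly one such occurrence ends at each of the $|S|$ plus signs. Hence
$$\sum_{i\ge0}\nu(i,j)=|S|.$$
By (2.3), the restriction of $\nu$ to $I\times I$ has row sums $|S|$. Its column sums are at most $|S|$, so they equal $|S|$. For uniform $p$ the chain on $I$ is thus doubly stochastic, and all its states are recurrent.

Let $J-1$ be the largest state accessible from $0$. Then $f_s(J-1)\le J-1$ for every $s$. Suppose a window of length $2J$ in an exit sequence contained more than $J$ minuses. Starting just after its first minus would give $f_s(J-1)\ge J$, which is impossible. By balance, such windows contain $J$ minuses on average, so each contains exactly $J$. Thus $2J$ is a common period, and $J=K$.

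By recurrence, some composition of the $f_s$ sends $K-1$ to $0$. By monotonicity it sends all of $I$ to $0$. For every $p$, the chain therefore converges to a unique stationary law, which is the law of $D_1$. It solves a linear system, so it is rational in $p$. For uniform $p$ it is uniform, and (3.1) gives $c=1/K$ for both walks. ∎

For FB we have $f_{\rm F}=0$ and $f_{\rm B}=1$ on $I$. Hence $\langle D_1\rangle=1-q$, which recovers $c=1/(3-2q)$.

### 3.2 Long-time large-distance behavior

We now drop reversibility and assume *mirror symmetry*: there is a $p$-preserving involution $s\mapsto\bar s$ such that $\Phi(s,v)=(s',v')$ implies $\Phi(\bar s,-v)=(\overline{s'},-v')$. The two walks are then mirror images in law. Every cyclic rule qualifies, for every $p$.

A *barrier* is an integer $m\ge0$ with $f_s(m)\le m$ for all $s$. Let $\lambda_s\in[0,\infty]$ be the ratio of minuses to pluses in the eventual period of $w^s$. When all $\lambda_s$ are finite, put $\gamma=\langle\log\lambda\rangle\in[-\infty,\infty)$.

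If $\lambda\equiv1$, one more quantity is needed. There are $L$ and $m_0$ with $f_s(m+L)=f_s(m)+L$ for all $s$ and all $m\ge m_0$. Use this relation to extend $f_s$ from $[m_0,\infty)$ to a nondecreasing map $g_s$ of $\mathbb Z$. Consider the orbits $G_k=g_{s_k}(G_{k-1})$. Their residues modulo $L$ form a finite Markov chain, and any two orbits stay within bounded distance of each other. The mean step therefore has the same value $\rho$ under every stationary law. Solving the Poisson equation of this finite chain gives an $L$-periodic function $\chi\ge0$ such that
$$G_k+\chi(G_k)-\rho k\quad\text{is a martingale with bounded increments.}\tag{3.2}$$

Let $M(t)=\max_{u\le t}|R(u)|$. We write $X\asymp a$ when $X/a$ and $a/X$ are both bounded in probability. *Ballistic* means that $|R(t)|/t\to c>0$ almost surely, with $c$ given by (3.1).

**Theorem 3.** Consider a mirror-symmetric rule. If it has a barrier, the particle propagates in every medium and is ballistic in the random medium. If it has none, the particle almost surely does not propagate in the sense of Section 2.1, and exactly one of the following holds. In (b)–(e), $\lambda$ is finite and not identically $1$.

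| | Condition | Behavior |
|---|---|---|
| (a) | some $\lambda_s=\infty$ | $M(t)$ is bounded a.s. |
| (b) | $\gamma>0$ | $M(t)\sim\gamma^{-1}\log t$ a.s. |
| (c) | $\gamma=0$ | $M(t)\asymp\log^2t$ |
| (d) | $\gamma<0,\ \langle\lambda\rangle\ge1$ | $M(t)=t^{\kappa+o(1)}$ and $M(t)=o(t)$ a.s. |
| (e) | $\langle\lambda\rangle<1$ | ballistic |
| (f) | $\lambda\equiv1,\ \rho>0$ | $M(t)\asymp t^{1/2}$ |
| (g) | $\lambda\equiv1,\ \rho=0$ | $M(t)\asymp t^{2/3}$ |
| (h) | $\lambda\equiv1,\ \rho<0$ | ballistic |

In (d), $\kappa$ is the unique root in $(0,1]$ of $\langle\lambda^\kappa\rangle=1$.

*Proof.* A barrier $m$ gives $D_x\le m$, which proves the first assertion.

Suppose there is no barrier. Each $m$ is then increased by some $f_s$. For every integer $\ell$ there is thus an *$\ell$-seed*: a string of $\ell$ states whose composition sends $0$, and hence every $m$, to a value at least $\ell$. Seeds of all lengths occur almost surely on both half-lines. So the $D_x$ are unbounded, and the particle does not propagate. By (2.1) and symmetry, it remains to find the growth of $T_n$.

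*Case (a).* Some $f_s(m)$ is infinite. Almost surely this state occurs immediately to the left of an $m$-seed, so $T_n=\infty$ for large $n$.

*Two estimates.* In the other cases, $|f_s(m)-\lambda_sm|\le A$ for some integer $A$. Put $\Lambda_{x,y}=\prod_{x\le z<y}\lambda_{\eta_z}$. Iteration gives
$$|D_x^n-\Lambda_{x,y}D_y^n|\le A\sum_{x\le z<y}\Lambda_{x,z}\qquad(x<y\le n).\tag{3.3}$$
Consequently, if $H$ is an integer and an $(AH+1)$-seed starts at $y$ and ends before $n$, then
$$\sum_{x\le z<y}\Lambda_{z,y}^{-1}\le H\quad\Longrightarrow\quad D_x^n\ge\Lambda_{x,y}.\tag{3.4}$$

*Case (b).* The law of large numbers and (3.3) with $y=n$ give $T_n\le e^{\gamma n+o(n)}$. The series $\sum_{z<y}\Lambda_{z,y}^{-1}$, taken over all integers $z<y$, converges almost surely. For large $H$, with positive probability its sum is at most $H$ and a seed starts at $y$. By the ergodic theorem there is such a site $y=n-o(n)$ with its seed before $n$. Now (3.4) with $x=1$ gives $\log T_n\sim\gamma n$.

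*Cases (d) and (e).* If $0<u\le1$ and $\langle\lambda^u\rangle<1$, then (3.3) gives
$$\langle D_1^u\rangle\le A^u\sum_{k\ge0}\langle\lambda^u\rangle^k<\infty.$$
Taking $u=1$ proves (e). In (d), convexity gives the existence and uniqueness of $\kappa$, and every $u\in(0,\kappa)$ is admissible. Hence $T_n^u\le\sum_{x\le n}(1+2D_x)^u=O(n)$ almost surely.

For the lower bound, use the tilted law $p(s)\lambda_s^\kappa$. By convexity, $\log\lambda$ has positive mean under it. Read the medium leftwards from $y$, and stop when $\Lambda_{x,y}$ first exceeds a large number $r$. For a fixed large $H$, with tilted probability at least $1/2$ this takes $O(\log r)$ sites and the sum in (3.4) is at most $H$. The likelihood ratio of the original law at the stopping point is at least $(r\max_s\lambda_s)^{-\kappa}$.

Adding a seed, we find that a block of $O(\log r)$ sites forces some $D_x^n\ge r$ within it, for all $n$ beyond it, with probability at least ${\rm const}\cdot r^{-\kappa}$. Take $r=n^{1/\kappa-\varepsilon}$ and use disjoint blocks. The Borel–Cantelli lemma gives $T_n\ge n^{1/\kappa-\varepsilon}$ eventually, so $T_n=n^{1/\kappa+o(1)}$. Stationarity also gives $P(D_1\ge r)\ge{\rm const}/(r\log r)$. Thus $\langle D_1\rangle=\infty$ and $T_n/n\to\infty$.

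*Case (f).* By (3.2), a $g$-orbit started high enough stays above $m_0$ forever with probability at least $1/2$. Whenever $Z_k<m_0$, a seed takes $Z$ that high with probability bounded below. So $Z$ eventually follows a $g$-orbit, and $Z_k/k\to\rho$. By (2.2), $T_n/n^2\to\rho$ in probability.

*Case (h).* Let $m_1=\max(m_0,\max_sf_s(m_0))$. Considering the first $y\ge1$ with $D_y^n\le m_1$ gives
$$D_1\le\sup_{k\ge0}\,g_{\eta_1}\circ\cdots\circ g_{\eta_k}(m_1).$$
By (3.2) and Azuma's inequality, the $k$-th term exceeds $r\ge0$ with probability $O(e^{-\varepsilon(k+r)})$ for some $\varepsilon>0$. Hence $\langle D_1\rangle<\infty$.

*Case (c).* Put $Y_k=\log(1+Z_k)$. Its increments are bounded and equal $\log\lambda_{s_{k+1}}+O(e^{-Y_k})$. From every value, some state increases $Y$ by at least a fixed amount. For large values use a state with $\lambda_s>1$, and for the finitely many others use the absence of a barrier. Appendix A gives $\max_{k<n}Y_k\asymp\sqrt n$, so $\log T_n\asymp\sqrt n$.

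*Case (g).* Fix an integer $\ell\ge1+\max\chi$ and put $Y_j=Z_{j\ell}+\chi(Z_{j\ell})$. The increments are bounded and, by (3.2), have conditional mean zero when $Y_j$ is large. Since there is no barrier, each is at least $1$ with conditional probability at least $p_*^\ell$. Appendix A gives $\sum_{j\le n}Y_j\asymp n^{3/2}$, so $T_n\asymp n^{3/2}$. ∎

**Corollary 2.** Take any reversible rule, symmetric or not, in the uniform random medium. If it is balanced, the speed is $1/K$. Otherwise $M(t)=O(\log t)$ almost surely.

*Proof.* For an unbalanced rule, the proof of Theorem 1 shows that there is no barrier. A cycle with $n_-$ left and $n_+$ right exits contains $n_-$ pairs $(s,+)$, each with $\lambda_s=n_-/n_+$. Thus $\langle1/\lambda\rangle\le1$ and $\lambda\not\equiv1$. If $\lambda$ is finite, $\log\lambda\ge1-1/\lambda$ gives $\gamma>0$. So the estimate of case (a) or (b) applies to each walk, and (2.1) finishes the proof. ∎

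### 3.3 Examples

Three states suffice for every case of Theorem 3. A permanent reflector gives (a).

For the cyclic rule FFB, the three phases have exit words $(+--)^\infty$, $(++-)^\infty$ and $(-+-)^\infty$. Let $q$ be the probability of the second phase. Then $\lambda=1/2$ with probability $q$, and $\lambda=2$ otherwise. We obtain (b) for $q<1/2$, (c) for $q=1/2$, and (e) for $q>2/3$. For $1/2<q\le2/3$ we obtain (d), with
$$\kappa=\log_2\frac q{1-q}.$$

Next, let state 1 transmit and become 2, let state 2 reflect and become 3, and let state 3 transmit forever. Then $f_1(m)=\max(m-1,0)$, $f_2(m)=m+1$ and $f_3(m)=m$, so $\rho=p(2)-p(1)$. This gives (f), (g) and (h). The uniform medium is superdiffusive, with exponent $2/3$.

## 4. The 2-D triangular lattice

### 4.1 Definitions

(i) A *rotator rule* is a finite set $S$, a map $s\mapsto s^+$, and angles $\theta(s)$ that are multiples of $\pi/3$. A site in state $s$ turns the particle by $\theta(s)$ and passes to $s^+$. Let $\Theta=\theta(S)$.

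(ii) The rule is of *type I* if $\Theta$ contains both $\pi/3$ and $-\pi/3$. It is of *type II* if $\Theta$ is $\{\pm2\pi/3\}$ or $\{0,\pm2\pi/3\}$. These types include every rule with $\Theta=-\Theta$, $\pi\notin\Theta$ and $\Theta\ne\{0\}$.

(iii) The rule is *flipping* if $\Theta=\{\pm2\pi/3\}$ and $\theta(s^+)=-\theta(s)$ for all $s$. By [1, Theorem 2], the particle then propagates along a strip in every medium.

(iv) We use integer-valued linear *heights* $h_k$, with bonds of unit length. For type I, let $h_k(x)=\frac2{\sqrt3}\,x\cdot n_k$ for $k\in\mathbb Z/6$, where $n_k$ is the unit vector at angle $\pi/6+k\pi/3$. Then $h_k=h_{k-1}+h_{k+1}$. For type II, only three velocities occur, which we take to be $e_k=e^{2\pi ik/3}$ for $k\in\mathbb Z/3$. Let $h_k(x)=-2x\cdot e_k$, so that $h_k(e_k)=-2$ and $h_k(e_j)=1$ for $j\ne k$.

In both types $\sum_kh_k=0$, and rotations permute the heights cyclically. Exactly two velocities increase $h_k$, each by one. We call them *rising*. Each can be turned into the other by some state.

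(v) Let $P_v$ be the law of the motion in a random medium with $R(0)=0$ and $C(0)=v$. An event is *possible* if it has positive $P_v$-probability for some $v$. Put
$$A_k=\{h_k(R(t))\to\infty\},\qquad U_k=\{\sup_th_k(R(t))=\infty\},$$
$$B_k=\{h_k(R(t))\ge1\text{ for all }t\ge1\}.$$
Conditional probabilities refer to the states read so far.

### 4.2 The converse of the propagation theorem

**Theorem 4.** If a rule of type I or II is not flipping, then $R(t)/t\to0$ almost surely in every random medium.

*Proof.* Parts A–C show that no $A_k$ is possible, and part D deduces zero velocity. We repeatedly use a consequence of Lévy's zero–one law: an event holds almost surely on the set where its conditional probability exceeds a fixed positive constant at infinitely many times.

**A. A zero–one law.** Suppose that some $A_k$ is possible. By rotation, all are.

On $A_k$ there is a last time at height $0$. Fix one of the countably many histories up to that time that contributes positive probability. After this history the medium is a random medium with finitely many prescribed states, so its law is absolutely continuous with respect to the original law. Hence
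$$P_u(A_k\cap B_k)>0\tag{4.1}$$
for one rising velocity $u$. The same holds for the other rising velocity, since the first site can turn it into $u$.

Just before the first arrival at a new height $j$, no site of height at least $j$ has been read. By (4.1) and Lévy's law, $A_k$ holds almost surely on $U_k$.

The same argument applies to $A_k\cap A_{k+1}$. If this event were possible, it would hold almost surely on $A_k$. By rotation this would be true for every $k$. All heights would then tend to infinity together, although their sum is zero. So
$$A_k\cap A_{k+1}\text{ is not possible.}\tag{4.2}$$
It follows that on $A_k$ the heights $h_{k-1}$ and $h_{k+1}$ are almost surely bounded above. For type I this already contradicts $h_k=h_{k-1}+h_{k+1}$.

**B. Renewal structure for type II.** Let $\beta=P_{e_1}(A_0\cap B_0)$ and $Q=P_{e_1}(\,\cdot\mid A_0\cap B_0)$. Call $t$ a *renewal time* if $C(t)=e_1$ and
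$$h_0(R(t'))\le h_0(R(t))<h_0(R(t''))\qquad\text{for all }t'\le t<t''.$$
The motions before and after a renewal time use disjoint sets of sites. Decomposing over the finite path up to the first positive renewal time shows that the remaining motion again has law $Q$. The pieces between renewals are therefore independent and identically distributed, as long as renewals continue.

Let $u_j$ be the $Q$-probability of a renewal at height $j$. It equals the $P_{e_1}$-probability of first reaching height $j+1$ with velocity $e_1$, before any return to $\{h_0\le0\}$. An arrival with velocity $e_2$ is turned into $e_1$ with probability at least $p_*$. Hence $u_j+u_{j+1}\ge p_*\beta$. By the elementary renewal theorem, there are infinitely many pieces and their $h_0$-increment has finite mean.

Let $r_i$ be the diameter of the $i$-th piece, and $y_i$ its $h_2$-increment. Since $h_1$ and $h_2$ are bounded above, the first $n$ pieces almost surely lie in a triangle of size $O(n)$. Thus $r_n=O(n)$, and the second Borel–Cantelli lemma shows that $r_1$ has finite mean.

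The random walk $\sum y_i$ is bounded above. Its steps are integrable and are not all zero, because the piece with steps $e_1,e_2$ has $y=-1$. Therefore $y_1$ has negative mean.

At the $n$-th renewal, $h_2$ exceeds its past minimum by at most $\max_{i\le n}(2r_i+\sum_{i<j\le n}y_j)$. Reversing the order of the pieces shows that this is stochastically dominated by
$$\sup_{i\ge1}\Big(2r_i+\sum_{j<i}y_j\Big),$$
which is almost surely finite. Choose $a$ such that this supremum is at most $a$ with probability at least $1/2$.

Call $t$ *good* if $C(t)=e_1$, $h_0$ is at its running maximum, and $h_2$ is within $a$ of its running minimum. This condition depends only on the past. By Fatou's lemma, with positive probability $A_0$ occurs and there are infinitely many good times.

**C. Turning the particle.** By part A there is $a'$ such that
$$\beta'=P_{e_2}\big(A_1\cap B_1\cap\{\sup_th_2(R(t))\le a'\}\big)>0.$$
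Fix an integer $n>\max(a,a')$. At a good time, move the origin to the particle. All sites read so far lie in $\{h_0\le0,\ h_2\ge-a\}$.

Suppose first that $0\notin\Theta$. Since the rule is not flipping, some state has $\theta(s^+)=\theta(s)$. Reflecting the lattice at the outset if necessary, we may take this angle to be $-2\pi/3$. Consider the sequence of steps
$$(e_1e_2)^n\,[e_1e_2e_0]\,(e_2e_0)^n,\tag{4.3}$$
followed by a turn into $e_2$. The bracket is a triangle based at $x=n(e_1+e_2)$, and both turns at $x$ equal $-2\pi/3$.

All sites of (4.3) are unread, and only $x$ is repeated, for the following reasons.

- The first zigzag and the other two vertices of the triangle have $h_0=1,2,\dots,2n+2$.
- The second zigzag has $h_2<-n$, whereas the past and the first zigzag have $h_2\ge-n$.
- Along the second zigzag, $h_1$ increases strictly from $h_1(x)$. The other two vertices of the triangle have $h_1<h_1(x)$.

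We can therefore force (4.3) by placing $s$ at $x$ and suitable states at the other sites. If $0\in\Theta$, omit the bracket and place a state of angle $0$ at $x$. In either case the conditional probability of the path is at least $p_*^{4n+2}$.

The endpoint $z$ has $h_2(z)=-2n$. The same inequalities show that the region $\{h_1>h_1(z),\ h_2\le h_2(z)+a'\}$ is still unread. So at every good time, $A_1$ has conditional probability at least $p_*^{4n+2}\beta'$. By Lévy's law $A_0\cap A_1$ is possible, contradicting (4.2). Hence no $A_k$ is possible.

**D. Zero velocity.** Fix $k$, and let $u$ range over the two rising velocities. We first claim that $P_u(B_k\cap U_k)=0$. Otherwise, as in part A, at each new height the particle would have probability bounded below of never falling beneath it. Lévy's law would give $\liminf_t h_k(R(t))\ge j$ on $U_k$ for every $j$, and $A_k$ would be possible.

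Let $\zeta$ be the first return time to $\{h_k\le0\}$. By the claim,
$$\delta(r)=\max_uP_u(\text{height }r\text{ is reached before }\zeta)\longrightarrow0.$$
Given an integer $J$, choose successively $0=m_0<m_1<\dots<m_J$, and then $r$, so that
$$p_*^{-m_{i-1}}\max_uP_u(m_i-m_{i-1}<\zeta<\infty)\le\frac1{4J},\qquad p_*^{-m_J}\delta(r)\le\frac1{4J}.$$

Consider the excursions into $\{h_k\ge j\}$, for $j\ge1$. If earlier excursions have read at most $m$ sites there, the conditional law of the medium in this half-plane has density at most $p_*^{-m}$ with respect to the original law. Call $j$ *fast* if height $j+r$ is reached within the first $J$ excursions. By a union bound, $j$ is fast with probability at most $1/2$, conditionally on the history before the first of them.

Whether $j$ is fast is decided by the time height $j+r$ is reached. Apply the martingale law of large numbers to each residue class modulo $r+1$. Almost surely, the fast heights have upper density at most $1/2$. Each height that is not fast is entered from below more than $J$ times before $j+r$ is reached. Reaching height $N$ therefore takes at least $(J/2-o(1))N$ steps.

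Since $J$ is arbitrary, $\limsup_th_k(R(t))/t\le0$ for every $k$. The heights sum to zero and span the linear functions on the plane, so $R(t)/t\to0$. ∎

**Corollary 3.** Among rules of types I and II, only flipping rules make the particle propagate along a strip in every medium. For every other such rule, this has probability zero in a random medium.

*Proof.* Propagation along a strip visits a linearly growing number of its sites, so $\limsup|R(t)|/t>0$. ∎

## 5. Concluding comments

1. Theorem 4 covers the model of [1] mixed with any positive density of empty sites or of frozen $\pm2\pi/3$ rotators. It also covers rotators that flip after $r\ge2$ visits, when all counter values occur initially.

2. It was conjectured in [1] that flipping scatterers with angles below $\pi/2$ do not produce propagation. For the angle $\pi/3$ in a random medium this follows from [6]. Theorem 4 shows that the velocity vanishes for every finite-state rule using both angles $\pm\pi/3$.

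3. Rules with $\Theta\subset\{0,\pi\}$ are one-dimensional and fall under Theorem 3. The only symmetric angle sets not treated here are thus $\{\pm2\pi/3,\pi\}$ and $\{0,\pm2\pi/3,\pi\}$. The conclusion of Theorem 4 fails for the first of them. Take the cyclic rule ${\rm B}^k{\rm R}\,{\rm B}^k{\rm L}$, where R and L turn by $\mp2\pi/3$. A site that has just turned the particle has $k$ reflections pending, at least as many as the next site, so the next site makes the next turn. The turns are those of the flipping rule, at most $2k+1$ steps apart, and the particle propagates in every medium.

4. In cases (c), (d) and (g) of Theorem 3 we have found the scale of the motion but not its limiting distribution. We have also not addressed the questions of [1] on Delaunay lattices and on three dimensions.

## Appendix A

The following lemma is a Lyapunov-function estimate of the kind introduced by Lamperti.

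**Lemma 2.** Let $Y_k\ge0$ be an adapted process with $Y_0$ constant and increments $\xi_k=Y_{k+1}-Y_k$. Suppose that for some $b,\delta>0$,
$$|\xi_k|\le b,\qquad|E(\xi_k\mid\mathcal F_k)|\le be^{-Y_k},\qquad P(\xi_k\ge\delta\mid\mathcal F_k)\ge\delta.$$
Then $\max_{k\le n}Y_k\asymp n^{1/2}$ and $\sum_{k\le n}Y_k\asymp n^{3/2}$.

*Proof.* Put $\varphi(y)=\max(y-a,0)^2$, with $a>0$ so large that $be^{-y}\varphi'(y)\le\delta^3/2$ for all $y$. For $y\ge a$,
$$\max(\xi,0)^2\le\varphi(y+\xi)-\varphi(y)-\varphi'(y)\xi\le\xi^2.$$
For $y<a$ we have $\varphi(y)=0$ and $0\le\varphi(y+\xi)\le\xi^2$. So $\varphi(Y_k)$ is a submartingale with bounded drift, and the drift is at least $\delta^3/2$ when $Y_k\ge a$. In particular $E\varphi(Y_n)=O(n)$. The inequalities of Doob and Markov give both upper bounds.

Let $\ell=\lceil a/\delta\rceil+1$. In any block of $\ell$ steps, the last step starts at level at least $a$ with conditional probability at least $\delta^{\ell-1}$. The drift of $\varphi(Y)$ over a block is therefore bounded below by a positive constant. By optional stopping, the mean time to reach a level $H\ge1$ is $O(H^2)$.

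Take $H=\varepsilon\sqrt n$ with $\varepsilon$ small. This level is reached before time $n/2$ with probability $1-O(\varepsilon^2)$. During the next $\varepsilon H^2$ steps, the drift accumulated while $Y\ge H/2$ is $o(1)$, and the martingale part has variance at most $b^2\varepsilon H^2$. By Doob's inequality, $Y$ stays above $H/2$ throughout these steps with probability $1-O(\varepsilon)$. The maximum is then at least $\varepsilon\sqrt n$, and the sum is at least $\varepsilon^4n^{3/2}/2$. ∎

## References

[1] P. Grosfils, J. P. Boon, E. G. D. Cohen and L. A. Bunimovich, Propagation and organization in lattice random media, arXiv:cond-mat/9905168 (1999).

[2] X. P. Kong and E. G. D. Cohen, Diffusion and propagation in triangular Lorentz lattice gas cellular automata, *J. Stat. Phys.* 62 (1991).

[3] L. A. Bunimovich, Walks in rigid environments, *Physica A* 279 (2000); Walks in rigid environments: symmetry and dynamics, *Astérisque* 286 (2003), 231–248.

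[4] A. Gajardo and E. Goles, Dynamics of a class of ants on a one-dimensional lattice, *Theoret. Comput. Sci.* 322 (2004).

[5] L. A. Bunimovich and M. A. Khlabystova, Localization and propagation in random lattices, *J. Stat. Phys.* 104 (2001).

[6] B. Z. Webb and E. G. D. Cohen, Self-limiting trajectories of a particle moving deterministically in a random medium, arXiv:1507.07133.

[7] S. Müller and T. Orenshtein, Infinite excursions of rotor walks on regular trees, arXiv:1511.05896.

[8] T. E. Harris, *Trans. Amer. Math. Soc.* 73 (1952); H. Kesten, M. V. Kozlov and F. Spitzer, *Compositio Math.* 30 (1975).

[9] V. B. Priezzhev, D. Dhar, A. Dhar and S. Krishnamurthy, *Phys. Rev. Lett.* 77 (1996).

[10] F. Solomon, *Ann. Probab.* 3 (1975); Ya. G. Sinai, *Theory Probab. Appl.* 27 (1982).

[11] B. Tóth, The "true" self-avoiding walk with bond repulsion on $\mathbb Z$: limit theorems, *Ann. Probab.* 23 (1995).

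[12] S. A. Kalikow, *Ann. Probab.* 9 (1981); A.-S. Sznitman and M. P. W. Zerner, *Ann. Probab.* 27 (1999); M. P. W. Zerner, *Electron. Commun. Probab.* 7 (2002).
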